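\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\eee}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}

\title{Simpler Distance Preservers and Additive Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodwin and Vassilevska Williams proved that $O(n^{2/3}p^{2/3}+np^{1/3})$ edges suffice to preserve the distances of $p$ node pairs in an $n$-node undirected unweighted graph.
We give a self-contained proof of about one page.
It rests on one observation: shortest paths into a set $S$ of diameter $2$ can all be routed through the same $n$ edges, with only $O(|S|)$ exceptions per path.

The second part of the paper uses this construction to prove their spanner theorem, which gives error $+O(n^{3/7+\eps}\eee^{-9/7})$ with $O_\eps(n\eee)$ edges.
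The original proof assumes a conjecture in part of the range $1\le\eee\le n^{1/3}$.
Ours is unconditional throughout.
\end{abstract}

\section{Introduction}

Why can many shortest paths be made to fit into few edges?
Answers to this question underlie much of the theory of \emph{spanners}, the sparse subgraphs that retain the distances of a graph exactly or approximately.
We revisit an answer given by Bodwin and Vassilevska Williams \cite{BV21}, together with its application to additive error.

Graphs are undirected and unweighted throughout.
We also take them to be connected, since components can be joined by bridges that are discarded at the end.

\subsection{Distance Preservers}

\begin{definition}[Distance Preservers \cite{CE06}]
Let $P$ be a set of node pairs in a graph $G$, called \emph{demand pairs}.
A \emph{distance preserver} is a subgraph in which every demand pair has the same distance as in $G$.
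\end{definition}

Coppersmith and Elkin \cite{CE06} obtained preservers on $O(\min\{n+n^{1/2}p,\ np^{1/2}\})$ edges for $p$ pairs by choosing shortest paths \emph{consistently}, so that any two meet in a single subpath.
It is shown in \cite{BV21} that consistency by itself can give nothing better.
The main theorem of that paper passes this barrier, and our main contribution is a simpler proof of it.

\begin{theorem}[\cite{BV21}]\label{thm:dp}
For any $p$ demand pairs in an $n$-node graph, some distance preserver has $O(n^{2/3}p^{2/3}+np^{1/3})$ edges.
\end{theorem}

The original proof first treats demand pairs that start in a set of small diameter.
It labels each edge of a minimum preserver by a pair that needs it, bounds the number of \emph{branching events} by two pigeonhole steps and a rerouting argument, and turns this into an edge bound by Cauchy--Schwarz.
The general case is then handled by repeatedly finding a dense neighborhood in a preserver and peeling off the pairs that cross it.
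This is the simplest earlier proof we know.
Recently, Chen, Chen, Tan, and Yang \cite{CCTY26} proved a bound of $O(n^{8/9}p^{4/9})$ for $n^{1/2}\le p\le n$.
Their improvement, which we do not recover, builds on the same small-diameter lemma and peeling procedure.

Our proof needs no minimum preserver, branching events, or peeling.
We build one random subgraph without looking at the demand pairs, and then pay for each pair separately.
In particular, the path chosen for a pair does not depend on the other pairs.
So if $p$ is known in advance, the bound holds in expectation even for a fixed sequence of pairs that is revealed online.

\subsection{Additive Spanners}

\begin{definition}[Additive Spanners]
For $H\subseteq G$, the \emph{error} of a node pair is $\err_H(s,t):=\dist_H(s,t)-\dist_G(s,t)$.
We call $H$ a \emph{$+\beta$ spanner} if no pair has error above $\beta$.
\end{definition}

Error $+6$ is possible with $O(n^{4/3})$ edges \cite{BKMP10}, while polynomially fewer edges force polynomial error \cite{AB17}.
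For this sparse regime we prove:

\begin{theorem}\label{thm:span}
Let $\eps>0$ and $1\le\eee\le n^{1/3}$.
Each $n$-node graph has a spanner with $O_\eps(n\eee)$ edges and error $O_\eps(n^{3/7+\eps}\eee^{-9/7})$.
\end{theorem}

In \cite{BV21} this is proved for $\eee=O(1)$ and $\eee=\Omega(n^{2/13})$.
In between, it is derived from the conjecture that the term $np^{1/3}$ in Theorem \ref{thm:dp} can be replaced by $n$.
We do not need the conjecture.
When $\eee$ is very small, the $+O(n^{0.403})$ linear-size spanner of Tan and Zhang \cite{TZ23} is better.

\paragraph{Technical Overview and Credits.}
The difference between a node's distances to two nearby sources can take only a few values.
This fact drives the pigeonhole argument of \cite{BV21}, and we take it from there.
The new step is Lemma \ref{lem:parents}, which uses it to show that almost every step toward one source is a step toward \emph{all} of them.
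One outgoing edge per node therefore serves all the sources at once.
The rest is the familiar cluster-and-sample construction of $+2$ spanners \cite{ACIM99,BKMP10,CGK13,KV15,Bod22}, with these edges in place of a BFS tree.

For Theorem \ref{thm:span} we keep the ball cover and bottleneck layers of \cite{BV21}, as well as their version of path-buying \cite{BKMP10,Knu14}.
Their construction stores weighted placeholder edges, because a preserver can be built inside a ball only after all its demand pairs are known.
We can prepare each ball in advance, so placeholders are unnecessary.
The conjecture is removed by using the construction recursively inside the balls; recursion of this kind is also used in \cite{TZ23}.

\section{Distance Preservers}\label{sec:dp}

This section contains the entire proof of Theorem \ref{thm:dp}.
We write $\dist$ for $\dist_G$.

\subsection{Sharing Edges Among Nearby Sources}

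\begin{lemma}[Common Parents]\label{lem:parents}
Let $S$ be a set of $\sigma$ nodes at pairwise distance at most $2$.
There is a set $F_S$ of at most $n$ edges with the following property: if some shortest $s\leadsto t$ path meets $S$, then some shortest $s\leadsto t$ path has at most $8\sigma$ edges outside $F_S$.
\end{lemma}

\begin{proof}
If a node $x$ has a neighbor that is strictly closer than $x$ to \emph{every} node of $S$, choose one such neighbor as the \emph{parent} of $x$.
Let $F_S$ consist of the edges from nodes to their parents.

Let $u\in S$ lie on a shortest $s\leadsto t$ path.
Walk from $s$ to $u$, moving to the parent of the current node if it has one, and otherwise to any neighbor closer to $u$.
Every step reduces the distance to $u$ by one, so this is a shortest path.
Along the walk, consider
$$\Phi(x):=\sum_{w\in S}\big(\dist(x,w)-\dist(x,u)\big).$$
Each term lies in $[-2,2]$ by the triangle inequality.
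No term ever decreases, since a step reduces $\dist(x,w)$ by at most one.
A step from a node without a parent fails to reduce $\dist(x,w)$ for some $w\in S$, and so it increases $\Phi$ by at least one.
Hence at most $4\sigma$ steps lie outside $F_S$.
Do the same from $t$, and join the two paths at $u$.
\end{proof}

\subsection{The Construction}

An edge of $G$ is \emph{missing} if it is not in the subgraph built so far.
The construction has two parameters, an integer $\sigma\ge1$ and a real $\ell\ge1$.

\begin{mdframed}
\begin{enumerate}
\item While some node has at least $\sigma$ unclustered neighbors, make $\sigma$ of them into a new \emph{cluster}.
Then keep all edges that have an unclustered endpoint.
\item Sample each cluster $S$ independently with probability $1/\ell$, and keep $F_S$ if $S$ is sampled.
\item For each demand pair, add a shortest path with the fewest edges missing after Step 2.
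\end{enumerate}
\end{mdframed}

\begin{proof}[Proof of Theorem \ref{thm:dp}]
The output is a distance preserver by Step 3, so it remains to count its edges.
Step 1 keeps at most $n\sigma$ edges, since every node ends with fewer than $\sigma$ unclustered neighbors.
There are at most $n/\sigma$ clusters, so Step 2 keeps at most $n^2/(\sigma\ell)$ edges in expectation.

For Step 3, fix a shortest path for a demand pair before sampling, and suppose that it meets $k$ clusters.
If one of them is sampled, the pair costs at most $8\sigma$ edges by Lemma \ref{lem:parents}.
Otherwise it costs at most $3k$, because a shortest path contains at most three nodes of each cluster, and both ends of a missing edge are clustered.
The expected cost of the pair is thus at most $8\sigma+3ke^{-k/\ell}\le 8\sigma+3\ell$.
So some outcome has at most
$$n\sigma+\frac{n^2}{\sigma\ell}+p(8\sigma+3\ell)$$
edges.
If $1\le p\le n$, take $\sigma=\lceil p^{1/3}\rceil$ and $\ell=n/p^{2/3}$ to get $O(np^{1/3})$.
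If $n\le p\le n^2$, take $\ell=(n^2/p)^{1/3}$ and $\sigma=\lceil\ell\rceil$ to get $O(n^{2/3}p^{2/3})$.
\end{proof}

\section{Additive Spanners}

We turn to Theorem \ref{thm:span}.
The only outside result we use is that every $n$-node graph has a subgraph on $O(n)$ edges that stretches all distances by a factor $O(\log n)$ \cite{ADDJS93}.

Following Kogan and Parter \cite{KP22,KP25}, call a subgraph \emph{$h$-missing} if every node pair has a shortest path with at most $h$ edges outside it.
Part (a) below is the consistency argument of \cite{CE06} in this language, and part (b) comes from Section \ref{sec:dp}.

\begin{lemma}\label{lem:missing}
Let $\eee\ge1$. Every graph on $N\ge2$ nodes has
\begin{itemize}
\item[(a)] a $3\sqrt N$-missing subgraph on $O(N)$ edges, and
\item[(b)] an $O\big((\sqrt{N/\eee}+N/\eee^2)\log N\big)$-missing subgraph on $O(N\eee)$ edges.
\end{itemize}
\end{lemma}

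\begin{proof}
(a) Start with no edges.
While some pair violates the requirement, add a shortest path $\pi$ for it with the fewest missing edges, say $m>3\sqrt N$.
Suppose $k\le\sqrt N$ paths were added earlier.
Between the first and last nodes that $\pi$ shares with any one of them, $\pi$ has no missing edge, or we could reroute it.
So at most $2k$ missing edges of $\pi$ touch earlier paths, and $\pi$ has at least $m-2k>\sqrt N$ new nodes.
Thus fewer than $\sqrt N$ paths are ever added, with at most $N+2\sqrt N\cdot\sqrt N$ edges in total.

(b) If $N<\eee$, keep all edges.
Otherwise run Steps 1 and 2 above with $\sigma=\lceil\min\{\eee,\sqrt{N/\eee}\}\rceil$ and $\ell=\sqrt{N/\eee}+N/\eee^2$.
Since $\sigma\le2\eee$ and $\sigma\ell\ge N/\eee$, the expected size is at most $3N\eee$, so the size is at most $9N\eee$ with probability at least $2/3$.
Fix one shortest path per pair.
With probability at least $1-N^2\cdot N^{-3}\ge1/2$, each of these paths that meets at least $3\ell\ln N$ clusters meets a sampled one.
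Some outcome has both properties, and it is $(8\sigma+9\ell\ln N)$-missing.
Finally, $\sigma\le2\ell$.
\end{proof}

\subsection{Setting Up the Induction}

For $\gamma>0$, consider the following statement.
\begin{quote}
$\mathcal S(\gamma)$: for all $n$ and all $\eee\ge1$, every $n$-node graph has a spanner with $O_\gamma(n\eee)$ edges and error $O_\gamma\big(n^\gamma(1+n/\eee^3)^{3/7}\big)$.
\end{quote}
A spanning tree proves $\mathcal S(1)$.
We will assume $\mathcal S(\gamma)$ and prove $\mathcal S(6\gamma/7)$.
Repeating this until $\gamma\le\eps$ gives Theorem \ref{thm:span}.

From now on constants may depend on $\gamma$, and $n$ is large in terms of $\gamma$ (otherwise keep all of $G$).
By decreasing $\eee$ if necessary, we may assume $\eee\le n^{1/3}$.
Set
$$\beta:=(n/\eee^3)^{3/7}\ge1,\qquad \lambda:=n^{\gamma/28},\qquad \rho:=\lceil\beta\log n\rceil.$$
We also need two size thresholds $N_0,M$ and a missing-edge budget $h$:
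$$\begin{array}{c|ccc}
 & N_0 & M & h\\ \hline
\rule{0pt}{2.6ex}\text{if }\beta\ge\eee^{3/2} & \beta^{4/3}\eee^{2/3} & \beta^{5/3}\eee^{5/3} & \beta^{2/3}\eee^{1/3}\\
\text{if }\beta<\eee^{3/2} & \beta^{4/3}\eee & \beta^{5/3}\eee & \beta^{2/3}
\end{array}$$
Since $n=\beta^{7/3}\eee^3$, both rows satisfy
\begin{equation}\label{eq:params}
N_0h=\beta^2\eee,\qquad \frac{nh}{N_0M}=\eee,\qquad M\le n^{5/7}.
\end{equation}

\begin{lemma}\label{lem:inner}
A graph on $N$ nodes, where $2\le N\le n$, has the following subgraphs on $O(N\eee)$ edges:
\begin{itemize}
\item[(a)] one that is $O(h\max\{1,N/N_0\}\log n)$-missing, and
\item[(b)] if $N_0\le N\le M$, a spanner with error $O(n^{5\gamma/7}\beta N/M)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In the first row of the table $\sqrt{N_0}=h$, and we use Lemma \ref{lem:missing}(a).
In the second row $N_0/\eee^2\le\sqrt{N_0/\eee}=h$, and we use Lemma \ref{lem:missing}(b).

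(b) Let $Y:=\beta N/M$.
At $N=N_0$, this is $\beta^{2/3}/\eee$ in the first row and $\beta^{2/3}$ in the second.
In both cases $Y\ge1$ and $N/\eee^3\le Y^2$, and these inequalities persist as $N$ grows.
So $\mathcal S(\gamma)$ gives error $O(N^\gamma Y)$, and $N\le M\le n^{5/7}$.
\end{proof}

\subsection{Clustering}

Let $B(v,r)$ be the set of nodes within distance $r$ of $v$.
The following cover and its proof are from \cite{BV21}.

\begin{lemma}[Ball Cover]\label{lem:cover}
There are nodes $v_i$ and integers $r_i\in[\rho,\lambda\rho]$ such that the sets $B(v_i,2r_i)$ cover all nodes and $\sum_i|B(v_i,4r_i)|=O(n)$.
\end{lemma}

\begin{proof}
Let $c:=4^{28/\gamma}$.
For each node $v$, let $r_v$ be the first $r$ among $\rho,4\rho,16\rho,\dots$ with $|B(v,4r)|\le c|B(v,r)|$.
This test fails at most $\log_c n$ times, so $r_v\le\lambda\rho$.
Scan the nodes by decreasing $r_v$, selecting $v$ if $B(v,r_v)$ is disjoint from $B(u,r_u)$ for all previously selected $u$.
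Then every node is within distance $2r_u$ of some selected $u$.
By disjointness, the sum in the statement is at most $cn$.
\end{proof}

We refer to $C=B(v_i,4r_i)$ as a \emph{ball} and to $B(v_i,2r_i)$ as its \emph{core}.
Every ball induces a connected graph $G[C]$ and has diameter at most $R:=8\lambda\rho$.
A ball is \emph{small} if $|C|\le N_0$, and \emph{large} otherwise.
By averaging, there is an integer $r^*\in[3r_i,4r_i]$ such that at most $|C|/\rho$ nodes are at distance exactly $r^*$ from $v_i$.
Fix one, and call these nodes the \emph{bottleneck layer} of $C$.

\subsection{Initialization Phase}

\begin{mdframed}
Start $H_0$ as a subgraph with $O(n)$ edges and multiplicative stretch $O(\log n)$. For each ball $C$:
\begin{enumerate}
\item Add the subgraph of $G[C]$ from Lemma \ref{lem:inner}(a).
\item If $C$ is small, then for each pair in its bottleneck layer, add a shortest path of $G[C]$ with the fewest missing edges.
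\item If $N_0<|C|\le M$, add the spanner of $G[C]$ from Lemma \ref{lem:inner}(b).
\end{enumerate}
\end{mdframed}

By \eqref{eq:params}, the second step costs
$$(|C|/\rho)^2\cdot O(h\log n)\le|C|\cdot O(N_0h\log n/\rho^2)=O(|C|\eee)$$
edges.
The other two steps obey the same bound, so $H_0$ has $O(n\eee)$ edges by Lemma \ref{lem:cover}.

Call a shortest path \emph{cheapest} if it has the fewest edges outside $H_0$ among shortest paths with its endpoints.
Call a path \emph{clean} if it arises from a cheapest path by deleting at least $R$ edges from each end.
Subpaths of clean paths are clean.
Let $\Gamma(\pi)$ be the set of nodes within distance $R$ of a path $\pi$, and let
$$K:=\lambda^2n^{5\gamma/7}\beta.$$

\begin{lemma}[Cost and Error of Clean Paths]\label{lem:clean}
A clean $x\leadsto y$ path $\pi$ has at most $\lambda^2h|\Gamma(\pi)|/N_0$ edges outside $H_0$, and $\err_{H_0}(x,y)\le K|\Gamma(\pi)|/M$.
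\end{lemma}

\begin{proof}
Cut $\pi$ into pieces of $\rho$ edges, the last possibly shorter.
For each piece $q$, choose a ball $C_q=B(v,4r)$ whose core contains the first node of $q$.
Then $q\subseteq B(v,3r)\subseteq C_q\subseteq\Gamma(\pi)$.
The pieces whose balls contain a given node all start within distance $2R$ of each other, so there are at most $2R/\rho+1\le17\lambda$ of them.
Hence
\begin{equation}\label{eq:overlap}
\sum_q|C_q|\le17\lambda|\Gamma(\pi)|.
\end{equation}
Let $\Pi$ be the cheapest path from which $\pi$ arises.

Suppose $C_q$ is small.
Both ends of $\Pi$ are at distance at least $R-2r>4r$ from $v$.
So we can extend $q$ along $\Pi$, staying inside $C_q$, until both of its ends lie in the bottleneck layer.
These ends are joined in $H_0$ by a path of the same length.
Since $\Pi$ is cheapest, $q$ lies entirely in $H_0$.

Suppose $C_q$ is large.
The ends of $q$ have the same distance in $G[C_q]$ as in $G$.
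Since $\Pi$ is cheapest, Lemma \ref{lem:inner}(a) shows that $q$ has $O(h\log n)\cdot|C_q|/N_0$ edges outside $H_0$.
Moreover, the error between the ends of $q$ is
$$O(n^{5\gamma/7}\beta\log^2n)\cdot|C_q|/M.$$
This follows from Lemma \ref{lem:inner}(b) if $|C_q|\le M$.
If $|C_q|>M$, it holds because the multiplicative stretch bounds the error by $O(\rho\log n)$.

Error is subadditive along a shortest path.
Both claims now follow by summing over the pieces with \eqref{eq:overlap}, since $\log^2n=o(\lambda)$.
\end{proof}

\subsection{Completion Phase}

\begin{mdframed}
Let $\Delta:=2\lambda^2K$ and start with $H:=H_0$.
While some pair has $\err_H(s,t)>5\Delta$, take a cheapest $s\leadsto t$ path, delete $R$ edges from each end, and add the resulting clean path $\pi$ to $H$.
\end{mdframed}

Since $H$ has stretch $O(\log n)$ and $R\log n=o(K)$, the triangle inequality gives
\begin{equation}\label{eq:move}
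\err_H(u',w')\le\err_H(u,w)+K\qquad\text{whenever }\dist(u,u'),\dist(w,w')\le R.
\end{equation}
In particular, pairs at distance at most $2R$ have error at most $K$, so $\pi$ is well defined.
Call an ordered pair of nodes \emph{settled} if its error is at most $K$.
A settled pair stays settled as $H$ grows.

\begin{lemma}[Path-Buying]\label{lem:buy}
Adding $\pi$ settles at least $\lambda^2M|\Gamma(\pi)|$ new pairs.
\end{lemma}

\begin{proof}
After $\pi$ is added, all pairs in $\Gamma(\pi)$ are settled by \eqref{eq:move}.
We count those that were unsettled before, so all errors below are measured before the addition.

Let $x,y$ be the ends of $\pi$ near $s,t$ respectively.
By \eqref{eq:move} we have $\err_H(x,y)>4\Delta$, so $|\Gamma(\pi)|\ge\lambda^2M$ by Lemma \ref{lem:clean}.
Let $\pi_x$ be the shortest prefix of $\pi$ with $|\Gamma(\pi_x)|\ge\lambda^2M$, and let $\pi_y$ be the shortest such suffix.
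Every node $b\in\pi_x$ satisfies
$$\err_H(x,b)\le\lambda^2K+K\le\Delta.$$
Indeed, for $b\ne x$, apply Lemma \ref{lem:clean} to the prefix ending just before $b$, and then apply \eqref{eq:move}.

Fix $z\in\Gamma(\pi)$ and a node $b\in\pi$ within distance $R$ of $z$.
We claim that if $z$ is settled with a node of $\Gamma(\pi_x)$, then $\err_H(x,b)\le2\Delta$.
This was just shown if $b\in\pi_x$.
Otherwise \eqref{eq:move} gives a node $a\in\pi_x$ with $\err_H(a,b)\le2K\le\Delta$, and the claim follows because $a$ lies between $x$ and $b$.
Symmetrically, if $z$ is settled with a node of $\Gamma(\pi_y)$, then $\err_H(b,y)\le2\Delta$.

Both cannot happen, as $\err_H(x,y)>4\Delta$.
So each $z\in\Gamma(\pi)$ is unsettled with all of $\Gamma(\pi_x)$ or with all of $\Gamma(\pi_y)$, and hence with at least $\lambda^2M$ nodes of $\Gamma(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:span}]
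By Lemmas \ref{lem:clean} and \ref{lem:buy}, each round settles new pairs and adds at most $h/(N_0M)$ edges per newly settled pair.
So the completion phase terminates, and by \eqref{eq:params} it adds at most $n^2h/(N_0M)=n\eee$ edges.
The final graph has $O(n\eee)$ edges and error at most
$$5\Delta=10\lambda^4n^{5\gamma/7}\beta=10\,n^{6\gamma/7}(n/\eee^3)^{3/7}.$$
This proves $\mathcal S(6\gamma/7)$ and completes the induction.
\end{proof}

\end{document}
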